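\documentclass[showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Reversal of relativistic collapse by the inertia of heat: Existence and sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the inertial term of the Israel--Stewart heat equation can reverse the collapse of an entire self--gravitating sphere. For a causal self--bound fluid with a short relaxation time, and for any compactness $2M/R<1$, we construct smooth solutions of the field and transport equations which are regular at the centre and matched to the Vaidya spacetime. Every shell bounces, although the pressure and thermal forces together are weaker than its weight. In the limit of short relaxation we find the exact threshold for an interior shell to bounce, as a function of the inertial parameter $\alpha$. At finite heat flux the threshold becomes independent of $\alpha$, and reaches $0.3$ times the speed of light in a causal example. We also show that the lapse changes sign in the earlier numerical model of this effect.
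\end{abstract}
\pacs{04.40.Dg; 04.20.Ex; 05.70.Ln}
\maketitle

\section{Introduction}
Once neutrinos are trapped in a collapsing stellar core, they transport energy by diffusion \cite{Arnett}. On dynamical time scales this process must be described by a causal theory, such as that of M\"uller, Israel and Stewart \cite{MIS}. Its transport equation contains Tolman's inertial term, the product of the temperature and the four--acceleration \cite{Tolman}.

That term multiplies the inertial mass density by a factor $1-\alpha$, where $\alpha$ is built from the transport coefficients. This was first found for the instant at which a sphere leaves equilibrium \cite{H97}. Herrera and Santos \cite{HS} showed that the factor is present at all times, and that it multiplies the gravitational force as well. They suggested that a large $\alpha$ could make the sphere bounce. A numerical model of such a ``thermo--inertial'' bounce was given by Herrera, Di Prisco and Barreto \cite{HDB}, and later discussions rely on it \cite{later}. Recent work on the Israel--Stewart equations has treated nonlinear causality and hyperbolicity \cite{Cordeiro} and stellar oscillations with heat flow \cite{osc}. We know of no other model of the bounce.

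The model of \cite{HDB} imposes the transport equation only on the boundary surface, prescribes $\alpha$ as a function of time, and uses no equation of state. Moreover, as we show below, its lapse changes sign. It has therefore remained open whether the effect occurs in any solution of the complete system.

In this work we show that it does, and we determine when. The equation of state and the transport coefficients are given in advance, all equations hold throughout the sphere, and shear is allowed. The only restriction on the time scales is that the relaxation time $\tau$ be short. Theorem \ref{t1} gives spheres in which every shell bounces because of the factor $1-\alpha$, together with the sharp threshold for the bounce. Theorem \ref{t2} gives the largest infall speed which a finite heat flux can reverse.

Section II contains the equations, a precise definition of the effect, and our comment on the earlier model. The solutions are constructed in Section III and discussed in Section IV.

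\section{The dynamical equation and the balance of forces}
We consider a spherically symmetric fluid with particle density $n$, energy density $\mu$, isotropic pressure $P$, temperature $T$ and radial heat flux $q$, all measured in the rest frame of the particles. Units are geometrized. The derivatives $D_t$ and $D_l$ with respect to proper time and proper radial length satisfy
\begin{equation}
[D_t,D_l]=aD_t-KD_l, \label{comm}
\end{equation}
where $a$ is the proper acceleration and $K$ the radial expansion rate. Let $R$ be the areal radius, $U$ its velocity and $m$ the mass function, and put
\begin{equation}
h=\mu+P,\qquad g=\frac{m}{R^2}+4\pi PR,\qquad E=\Big(1+U^2-\frac{2m}{R}\Big)^{1/2}. \label{E}
\end{equation}
The Einstein equations take the Misner--Sharp form \cite{MS,HS}
\begin{align}
D_tR&=U, & D_tm&=-4\pi R^2(PU+qE), \label{time}\\
D_lR&=E, & D_lm&=4\pi R^2(\mu E+qU), \label{rad}\\
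D_tU&=Ea-g, & D_lU&=EK+4\pi qR. \label{aK}
\end{align}
Since $E>0$, the angular equation follows from these and the conservation laws. With $\Theta=K+2U/R$, the conservation laws and the transport equation read
\begin{gather}
D_tn+n\Theta=0, \label{num}\\
D_t\mu+h\Theta+D_lq+2q(a+E/R)=0, \label{en}\\
ha+D_lP+D_tq+2q(K+U/R)=0, \label{mom}\\
D_tq+\frac q\tau+b\,(a+D_l\ln T)+\frac{\eta q}{2}\big[\Theta-D_t\ln(bT)\big]=0. \label{heat}
\end{gather}
Here $b=\kappa T/\tau=\alpha h$, and $\kappa$ is the conductivity. We allow both the full theory ($\eta=1$) and the truncated one ($\eta=0$). The inertial term is $ba$. A comoving surface $\Sigma$ can be matched to the Vaidya metric if and only if $P=q$ on $\Sigma$ \cite{Santos}.

The equation of state, $\kappa$ and $\tau$ are analytic functions of the state, and the Gibbs relation holds. Let $c_s$ be the adiabatic sound speed, $\Gamma=(\partial P/\partial\mu)_n$ and $C=T(\partial\mu/\partial T)_n$. Then
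\begin{equation}
dP=hc_s^2\frac{dn}{n}+\Gamma\Big(d\mu-h\frac{dn}n\Big),\qquad
\frac{dT}T=\Gamma\frac{dn}n+\frac1C\Big(d\mu-h\frac{dn}n\Big).
\end{equation}
We regard (\ref{aK}) as defining $a$ and $K$. Equations (\ref{num})--(\ref{heat}) then form a system
\begin{equation}
\mathcal M D_tV+\mathcal N D_lV=\mathcal S-\frac q\tau e_4,\qquad V=(P,T,U,q), \label{sys}
\end{equation}
where $\mathcal M,\mathcal N,\mathcal S$ contain no derivatives and $e_4=(0,0,0,1)^T$. The radial signal speeds solve $\det(\mathcal N-v\mathcal M)=0$, which for $q=0$ becomes
\begin{equation}
(c_s^2-v^2)(\alpha h/C-v^2)=\alpha(\Gamma-v^2)^2. \label{speeds}
\end{equation}
We assume the usual stability and causality conditions \cite{HL83} in a strict form, for all thermodynamic states considered:

\smallskip\noindent
(H) \emph{$0<\alpha<1$, $C>0$, and (\ref{speeds}) has four distinct nonzero roots in $(-1,1)$.}
\smallskip

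\noindent
The product of the roots shows that $hc_s^2/C>\Gamma^2$, so that $(P,T)$ are good state variables.

Eliminating $D_tq$ between (\ref{mom}) and (\ref{heat}) gives the dynamical equation of \cite{HS,HDB},
\begin{equation}
h(1-\alpha)D_tU=(1-\alpha)F_{grav}+F_{hyd}+F_{th}, \label{dyn}
\end{equation}
with $F_{grav}=-hg$, $F_{hyd}=-ED_lP$ and
\begin{equation}
F_{th}=E\Big\{\frac q\tau+bD_l\ln T+\frac{\eta q}2\big[\Theta-D_t\ln(bT)\big]-2q\Big(K+\frac UR\Big)\Big\}.
\end{equation}
Deleting the inertial term replaces both factors $1-\alpha$ by $1$. We say that a shell \emph{bounces} if $U$ passes from negative to positive values. We call the bounce \emph{thermo--inertial} if, from the initial time until $U$ has become positive,
\begin{equation}
D_tU>0,\qquad F_{grav}+F_{hyd}<0,\qquad F_{grav}+F_{hyd}+F_{th}<0. \label{def}
\end{equation}
The outward acceleration is then entirely due to the reduction of the gravitational term.

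It matters that a bounce is defined through the proper velocity $U$. In \cite{HDB} the surface radius is plotted against a coordinate time $t$ and obeys $dR/dt=AU$. The lapse is given there, in dimensionless variables, by
\begin{equation}
A=\frac{\tau R\,[4\alpha(3M/R+QR)-\dot QR(1+\alpha)]}{2\tau\alpha(1+E)(QR+3M/R)-QR(R-7U\tau)}. \label{lapse}
\end{equation}
The luminosity $Q$ is a Gaussian pulse with peak value $10^{-3}$ at $t=t_m$. Also $\tau=0.1$ and $\alpha(t_m)=\alpha_m/2$, with $0\le\alpha_m\le1$. The run starts from $R=20$, $M=1$, $U=-0.1$, with $A>0$.

For $\alpha_m=0$, Eq.~(\ref{lapse}) reduces to $A=\tau R\dot Q/[Q(R-7\tau U)]$. This changes sign at $t_m$, so $R(t)$ turns round even with $U<0$ and no inertial term. For $\alpha_m>0$ the numerator is positive at $t_m$. If $R\ge10$, $0\le M\le1$ and $|U|\le1$, the denominator at that time is at most
\[
0.242\,(10^{-3}R+3/R)-10^{-3}R(R-0.7)<0 .
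\]
Thus, with the equations as printed, the lapse is negative at the peak of the pulse for every surface state in this range. A minimum of $R(t)$ in that model does not establish a bounce.

\section{The model}
We write
\begin{equation}
\tau=\epsilon\hat\tau,\qquad \kappa=\epsilon\hat\kappa,\qquad t=\epsilon s,
\end{equation}
where $\hat\tau$ and $\hat\kappa$ are fixed functions of the state and $\epsilon$ is small. The quantities $\alpha$ and $b$ do not depend on $\epsilon$.

\subsection{The metric and the evolution equations}
In comoving coordinates,
\begin{equation}
g_{\mu\nu}dx^\mu dx^\nu=-(A\,dt-\gamma\,dr)^2+B^2dr^2+R^2d\Omega^2,\qquad D_t=\frac1A\partial_t,\qquad D_l=\frac1B(\partial_r+\gamma D_t).
\end{equation}
In accordance with (\ref{num}) we set $B=N(r)/(nR^2)$. Two gauges will be used.

In the \emph{time gauge} (cf.\ \cite{Friedrich}) we take $A=1$ and $\partial_t\gamma=aB$, so that $t$ is proper time on every shell. At $t=0$ we set $\gamma=0$ and $R=r$. The constraints (\ref{rad}) then give $B=1/E$, which fixes $N$, and
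\begin{equation}
m'=4\pi r^2(\mu+qU/E). \label{con}
\end{equation}
The evolution equations are (\ref{time}), the equation for $\gamma$, and
\begin{equation}
(\mathcal M+\beta\mathcal N)\partial_tV+B^{-1}\mathcal N\partial_rV=\mathcal S-\frac q\tau e_4,\qquad \beta=\gamma/B. \label{evol}
\end{equation}
For small $q$ and $\beta$ the principal matrix is block triangular. One block has the four distinct nonzero eigenvalues $v/[B(1+\beta v)]$, and the other, belonging to $(\gamma,R,m)$, vanishes. The matrix is therefore smoothly diagonalizable.

In the \emph{radial gauge} we take $\gamma=0$ and integrate in $r$, using (\ref{sys}), (\ref{rad}) and $D_l\ln A=a$. This is possible for small $q$, because $\mathcal N$ is then invertible. Equations (\ref{time}) now act as constraints.

The constraints propagate in both gauges. Let $\mathcal T_1,\mathcal T_2$ and $\mathcal R_1,\mathcal R_2$ be the left sides minus the right sides of (\ref{time}) and (\ref{rad}). Write $\equiv$ for equality up to a linear combination of these four quantities. Equation (\ref{comm}) holds in this sense, and differentiation of (\ref{E}) gives
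\[
D_tE\equiv aU+4\pi qR,\qquad D_lE\equiv KU+m/R^2-4\pi\mu R .
\]
Substitution then yields
\[
D_t\mathcal R_1-D_l\mathcal T_1\equiv0,\qquad
D_t\mathcal R_2-D_l\mathcal T_2\equiv-4\pi R^2\big[E\times(\ref{en})+U\times(\ref{mom})\big]=0 ,
\]
where the equation numbers stand for their left sides. If either pair vanishes identically, the other obeys homogeneous linear ordinary differential equations, and vanishes if it does so initially.

\subsection{Integration in the interior}
We use the time gauge, with $W=(P,T,U,q,\gamma,R/r,m/r^3)$. Regularity at the centre means that $U,q,\gamma$ are odd in $r$ and the other components are even. The evolution equations have the form
\begin{equation}
\partial_sW=-qZ(r,W)+\epsilon\,\mathcal F(W), \label{fast}
\end{equation}
where $Z$ contains no derivatives and $\mathcal F$ is affine in $\partial_rW$. The only singular coefficients arise as quotients of odd functions by $r$.

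\begin{lemma}\label{l1}
Let the data be regular and analytic in $(r,\epsilon)$ for $|r|\le r_\Sigma$. Suppose that for $\epsilon=0$ the ordinary differential equation (\ref{fast}) has a solution for $0\le s\le S$, along which $E>0$ and $\mathcal M+\beta\mathcal N$ is invertible. Then for small $\epsilon$ it has a unique regular analytic solution on $[0,S]\times[-r_\Sigma,r_\Sigma]$, which is analytic in $\epsilon$.
\end{lemma}

\noindent\emph{Proof.} Let $X_\sigma$ be the space of bounded holomorphic functions with the stated parities on the complex $\sigma$--neighbourhood of $[-r_\Sigma,r_\Sigma]$. We use the supremum norm, with $\sigma_0/2\le\sigma\le\sigma_0$ and $\sigma_0$ small. Division of an odd function by $r$ is bounded on these spaces, by the maximum principle.

Let $\phi_s$ be the flow of $-qZ$. It acts pointwise in $r$, preserves parity, and is holomorphic near the data for $s$ near $[0,S]$. Setting $W=\phi_s(Y)$ gives
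\[
\partial_sY=\epsilon\,\mathcal K(s,Y),\qquad \mathcal K=(d\phi_s)^{-1}\mathcal F(\phi_s(Y)).
\]
By Cauchy's estimate, $\mathcal K$ maps a ball about the data in $X_\sigma$ into $X_{\sigma'}$ for $\sigma'<\sigma$, with bound and Lipschitz constant at most $L/(\sigma-\sigma')$. Under these hypotheses the abstract Cauchy--Kovalevskaya theorem \cite{NN} gives a unique solution, with a smaller $\sigma$, for $s\le\min(S,{\rm const}/|\epsilon|)$. The solution is a uniform limit of iterates which are holomorphic in $\epsilon$. $\square$
\medskip

We apply the lemma to two kinds of data.

\medskip\noindent\emph{Weak flux.} Let $\bar P(r),\bar T(r)$ be even analytic profiles whose mass function $\bar m=\int_0^r4\pi r^2\bar\mu\,dr$ satisfies $2\bar m<r$. Let $w(r),j(r)$ be odd analytic functions, and take
\begin{equation}
P=\bar P+\epsilon j(r_\Sigma),\qquad T=\bar T,\qquad U=-\epsilon w,\qquad q=\epsilon j \label{data}
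\end{equation}
at $t=0$. For $\epsilon=0$ the solution is independent of $s$, so Lemma \ref{l1} applies for every $S$. Below, all coefficients are evaluated on these profiles.

Write $U=\epsilon U_1+O(\epsilon^2)$ and $q=\epsilon q_1+O(\epsilon^2)$. Equations (\ref{num}) and (\ref{en}) show that $P$ and $T$ change only by $O(\epsilon^2)$. Equations (\ref{aK}), (\ref{mom}) and (\ref{heat}) give
\[
\partial_sU_1=Ea-g,\qquad ha+E\bar P'+\partial_sq_1=0,\qquad
\partial_sq_1+q_1/\hat\tau+b\,(a+E\bar T'/\bar T)=0 .
\]
Define
\begin{equation}
\vartheta=(1-\alpha)\hat\tau,\qquad G=g+\frac{E^2\bar P'}h,\qquad
j_F=\hat\kappa E\Big(\frac{\bar T\bar P'}h-\bar T'\Big),\qquad J=\frac{E(j-j_F)}h .
\end{equation}
Here $G$ is the gravity left unbalanced by pressure, $\epsilon j_F$ is the relaxed (Fourier) flux, and $\epsilon J$ is the momentum per unit inertia carried by the excess flux. The solution is
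\begin{equation}
q_1=j_F+(j-j_F)e^{-s/\vartheta},\qquad U_1=-w-Gs+J\big(1-e^{-s/\vartheta}\big). \label{U1}
\end{equation}
By analyticity and parity, the remainders in $U$ and $\partial_sU$ are $O(\epsilon^2r)$, uniformly for $0\le s\le S$.

\medskip\noindent\emph{Finite flux.} Now let the data be independent of $\epsilon$, with $2m<r$, and denote them by a subscript $0$. At $\epsilon=0$ the functions $R$ and $m$ are constant in $s$, and $D_l=\beta D_t$. We meet the spatially homogeneous flows studied in flat spacetime by Hiscock and Lindblom \cite{HL88}.

Write $U/E=\tanh(\chi_0+\psi)$ with $\psi(0)=0$. Then $a=D_t\psi$ and $K=\beta D_t\psi$. Hence $d\gamma=B\,d\psi$ and $dB=\gamma\,d\psi$, so that $\beta=v:=\tanh\psi$. Equations (\ref{en}) and (\ref{mom}) become
\[
d\mu+v\,dq+(hv+2q)\,d\psi=0,\qquad dq+v\,dP+(h+2qv)\,d\psi=0 .
\]
Together with (\ref{num}) they integrate to
\begin{equation}
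n=n_0\sqrt{1-v^2},\qquad \mu+vq=\mu_0-vq_0,\qquad q+vP=q_0-v\mu_0 . \label{arc}
\end{equation}
These relations say that the particle, energy and momentum densities in the initial rest frame are constant. They determine the state as a function of $v$ as long as $\Gamma v^2\neq1$.

We call $q_0\ge0$ \emph{admissible} if, for each initial flux in $[0,q_0]$, they define in this way an arc from $v=0$ to a first zero $v_f<1$ of $q$, along which the four signal speeds are real and lie in $(-1,1)$. By (H) and the implicit function theorem, every small enough flux is admissible, independently of $\epsilon$. From (\ref{arc}),
\begin{equation}
v_f=\frac{q_0}{\mu_0+P_f}, \label{vf}
\end{equation}
where $P_f$ is the pressure at the end of the arc.

On such an arc $\mathcal M+v\mathcal N$ is invertible, so $Z$ is nonzero and tangent to the arc. Thus $\partial_sv=fq$, with $f$ continuous and nowhere zero. For $q_0=0$ we have $f=1/(h\vartheta)>0$, and so $f>0$ on all the arcs. It follows that $v$ increases monotonically to $v_f$ as $s\to\infty$. Lemma \ref{l1} again applies for every $S$.

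\subsection{The boundary surface}
The interior solutions do not keep $P=q$ at $r_\Sigma$. We remedy this by changing the data in a skin of thickness $O(\epsilon)$. The fluid is assumed to be self--bound: it has a state with $P=0$, $T=T_*$ and $\mu>0$, which satisfies (H) and $\Gamma\ne0$.

Suppose that the interior data at $r_\Sigma$ are
\begin{equation}
P=q=\delta j_\Sigma>0,\qquad T=T_*,\qquad U=-\delta w_\Sigma .\label{corner}
\end{equation}
Let $E_*=(1-2m/R)^{1/2}$ at this point, let $\rho=\epsilon/\delta$, and set
\[
r=r_\Sigma+\epsilon E_*\xi,\qquad (P,\;T-T_*,\;U,\;q)=\delta\,(\hat P,\;T_*\theta,\;E_*u,\;\hat q).
\]
The deviations of $\gamma,\ln A,R,m$ from their values at $s=\xi=0$ are also divided by $\delta$. In either gauge the rescaled equations are analytic in $(\delta,\rho)$. At $\delta=0$ the fluid equations have constant coefficients:
\begin{align}
\hat P_s+hc_s^2u_\xi+\Gamma\hat q_\xi&=0, &
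\theta_s+\Gamma u_\xi+\hat q_\xi/C&=0, \label{lin1}\\
h(u_s+\rho g/E_*)+\hat q_s+\hat P_\xi&=0, &
\hat q_s+\hat q/\hat\tau+b\,(u_s+\rho g/E_*+\theta_\xi)&=0. \label{lin2}
\end{align}
Two limits will be needed:
\begin{itemize}
\item[(A)] $\delta=\epsilon\to0$, for the data (\ref{data}) with $\bar P(r_\Sigma)=0$ and $\bar P'\le0$;
\item[(B)] $\epsilon\to0$ followed by $\delta\to0$, for finite flux data.
\end{itemize}
In both, the rescaled interior solution converges, with all derivatives on bounded sets, to a solution $Y^{\rm in}$ of (\ref{lin1}) and (\ref{lin2}). In this solution $\hat P$ and $\theta$ are affine in $\xi$ and independent of $s$, while $E_*u=U_1(s)$ and $\hat q=q_1(s)$ are given by (\ref{U1}) at $r_\Sigma$. In case (B) the gradients vanish and $G=j_F=0$.

\begin{lemma}\label{l2}
Suppose that $\partial_sU_1>0$ at $s=0$, and fix $\Xi>1$. Let $w_\Sigma>0$ be small, and put $\ell=w_\Sigma^{2/3}$ and $s_0=\ell^{5/4}$. Sufficiently close to either limit, the data can be changed for $-\ell\le\xi\le0$ so that a smooth solution exists for $0\le s\le s_0$, $-\Xi\le\xi\le0$, with these properties.
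\begin{enumerate}
\item $P>0$ everywhere, and $P=q$ at $\xi=0$.
\item $U<0$ at $s=0$, and $U>0$ at $s=s_0$.
\item $\hat q,\hat P_\xi,\theta_\xi,u_s$ differ by $O(\ell^{1/4})$ from the values which they have for $Y^{\rm in}$ at $s=0$.
\item The solution coincides with the interior one for $\xi\le-\ell-2s$.
\end{enumerate}
\end{lemma}

\noindent\emph{Proof.} We first construct a solution which satisfies the junction condition, by exchanging the roles of space and time as is done in control theory \cite{Li}. In the radial gauge, prescribe at $\xi=0$
\[
A=1,\qquad E_*u=U_1(s),\qquad \hat P=\hat q=q_1(s),\qquad \theta=\frac{\partial_sq_1(0)}{\Gamma C}\,s .
\]
Obtain $R$ and $m$ there from (\ref{time}), starting from their interior values. The Cauchy--Kovalevskaya theorem gives a solution $Y^{\rm sk}$ near $s=\xi=0$, analytic in $(s,\xi,\delta,\rho)$.

In the limit, $Y^{\rm sk}$ and $Y^{\rm in}$ agree at $s=\xi=0$. Their values of $\hat P_\xi$ and $\theta_\xi$ agree there too, by (\ref{lin2}). Equations (\ref{lin1}) determine $u_\xi$ and $\hat q_\xi$ uniquely, and our choice of $\theta$ gives $u_\xi=0$ at that point. Hence, at $s=0$, the difference $Y^{\rm sk}-Y^{\rm in}$ is $O(\xi^2)$ in $\hat P,\theta,u$ and $O(\xi)$ in $\hat q$. This difference does not depend on $w_\Sigma$, which only adds a constant to $u$.

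Next we join the data, before taking the limit. Both initial slices are orthogonal to the flow, and we label both by $r=R$. Take a fixed smooth cutoff $\varphi(\xi/\ell)$, equal to $0$ for $\xi\le-\ell$ and to $1$ for $\xi\ge-\ell/2$. For $\xi\le\ell$ use it to interpolate $n,U,q,m$ between the two sets of data, and define $\mu$ by (\ref{con}). The constraints then hold exactly.

The two mass functions agree at $r_\Sigma$. By (\ref{con}) they differ by $\epsilon\delta$ times a smooth function, which in the limit is $O(\xi^3)$. The extra term in $\mu/\delta$ produced by the derivative of the cutoff is therefore smooth in the parameters. In the limit it is $O(\ell^2)$, and its first two derivatives are $O(\ell)$ and $O(1)$.

We evolve the joined data in the time gauge, starting with the limiting problem. The difference from $Y^{\rm in}$ solves a homogeneous hyperbolic system with constant coefficients. Its data have size $O(\ell)$, first derivatives $O(1)$ and second derivatives $O(1/\ell)$. Integration along characteristics preserves these bounds for $s\le1$. The initial differences in $\hat P_\xi$ and $\theta_\xi$ are $O(\ell)$, so they remain $O(\ell+s/\ell)$. By (\ref{lin2}),
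\[
(1-\alpha)h\,(u_s+\rho g/E_*)=-\hat P_\xi+\hat q/\hat\tau+b\,\theta_\xi .
\]
This proves the third property in the limit. In particular $u_s$ has a positive lower bound independent of $\ell$. Initially $E_*u=-\ell^{3/2}+O(\ell^2)$, and $\ell^2\ll\ell^{3/2}\ll s_0$, which gives the second property. Also $\hat P\ge j_\Sigma-O(\ell)>0$.

Finally we fix $\ell$ and use the classical theory of quasilinear systems in two variables with a smoothly diagonalizable real principal part \cite{CH}. Smooth solutions are unique in their domain of determinacy. A solution on a compact such domain persists, and changes little in $C^1$, under small smooth changes of the data and coefficients. The strict inequalities above therefore hold near the limit.

The characteristic speeds in the $(s,\xi)$ plane are less than $2$. By uniqueness, the solution equals the interior one for $\xi\le-\ell-2s$. It equals $Y^{\rm sk}$, written in the time gauge, near $\xi=0$ for $s\le s_0<\ell/4$. Thus $P=q$ holds there exactly. $\square$
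\medskip

Given $S$, we take $\Xi=2S+1$. The two solutions then fit together on the region
\begin{equation}
\{0\le s\le s_0,\ \xi\le0\}\cup\{0\le s\le S,\ \xi\le-\ell-2s\}, \label{region}
\end{equation}
which includes the centre. The shells with $\xi\ge-\Xi$ bounce by Lemma \ref{l2}. All the others follow the interior solution up to $s=S$. The surface is matched to the Vaidya metric, with positive luminosity. We call such a solution a \emph{complete sphere}.

\subsection{Bouncing spheres}
In the following statements, inequalities between odd functions are understood at the centre after division by $r$.

\begin{theorem}\label{t1}
Take the data (\ref{data}), and put $x=J/(\vartheta G)$.

(a) For small $\epsilon$, an interior shell with $w>0$ and $G>0$ bounces if
\begin{equation}
x>1\qquad\text{and}\qquad w<\vartheta G\,(x-1-\ln x). \label{thr}
\end{equation}
If $x\le1$, or if the second inequality is strictly reversed, then for every $S$ and all small $\epsilon$ it keeps falling throughout $0\le t\le\epsilon S$.

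(b) Let the fluid be self--bound, with $\bar\mu>\bar P\ge0$, $\bar P'\le0$, $\bar P(r_\Sigma)=0$ and $j(r_\Sigma)>0$. Suppose that every shell has $w>0$ and satisfies (\ref{thr}) and
\begin{equation}
(1-\alpha)\hat\tau G<J<\hat\tau G. \label{window}
\end{equation}
If $w(r_\Sigma)$ is below a positive constant independent of $\epsilon$, then for small $\epsilon$ these data, changed in the skin, give a complete sphere in which every shell undergoes a thermo--inertial bounce. The pressure is positive, the dominant and strong energy conditions hold, the radial signal speeds are real and subluminal, and no sphere is trapped.

(c) If the inertial term is deleted from (\ref{heat}), the interior data of part (b) give $U<0$ and $D_tU<0$ throughout $0\le t\le\epsilon S$, for every $S$ and all small $\epsilon$.
\end{theorem}

\noindent\emph{Proof.} (a) If $x\le1$, Eq.~(\ref{U1}) gives $U_1\le-w$. If $x>1$, then $U_1$ increases until $s=\vartheta\ln x$ and decreases afterwards. Its maximum is $-w+\vartheta G(x-1-\ln x)$. The remainder in $U$ is $O(\epsilon^2r)$, so the sign of this maximum decides the outcome.

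(b) For each shell choose a time $s_1(r)$, slightly less than $\vartheta\ln x$, at which $U_1>0$. By compactness this can be done with uniform margins after division by $r$. On $[0,s_1]$ we have $D_tU>0$, and (\ref{dyn}) and (\ref{U1}) give
\begin{align*}
F_{grav}+F_{hyd}&=-hG+O(\epsilon r),\\
F_{grav}+F_{hyd}+F_{th}&=h\big[(1-\alpha)D_tU-\alpha g\big]
=h\Big[\frac J{\hat\tau}e^{-s/\vartheta}-G-\alpha(g-G)\Big]+O(\epsilon r).
\end{align*}
Both are negative, because (\ref{window}) implies $G>0$ and $J<\hat\tau G$, while $\bar P'\le0$ implies $G\le g$. So (\ref{def}) holds in the interior.

Now apply Lemma \ref{l2} in case (A), with $S>\max s_1$. Its third property carries the strict inequalities (\ref{def}) over to the skin, including the surface. In the interior $P=\bar P+\epsilon j(r_\Sigma)+O(\epsilon^2)>0$. The remaining assertions hold by continuity, since the solution is uniformly close to states with $q=0$, $\bar\mu>\bar P\ge0$ and $2\bar m<r$ which satisfy (H).

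(c) Lemma \ref{l1} also applies to the modified system. The calculation leading to (\ref{U1}) gives the same formula, with $\vartheta$ replaced by $\hat\tau$ and $j_F$ by $-\hat\kappa E\bar T'$. This replaces $J$ by $J+\hat\kappa E^2\bar T\bar P'/h^2\le J$. Hence $\partial_sU_1\le J/\hat\tau-G<0$. $\square$
\medskip

The dependence on $\alpha$ is simplest when $j_F=0$, as for a uniform initial state. We may then vary $\kappa$ at fixed $\tau$ and fixed data without changing $J$ or $G$. The bound in (\ref{thr}) is
\begin{equation}
w_{\max}(\alpha)=J-(1-\alpha)\hat\tau G\Big[1+\ln\frac J{(1-\alpha)\hat\tau G}\Big], \label{wmax}
\end{equation}
and its derivative is $\hat\tau G\ln x>0$. For $0<J<\hat\tau G$ it rises from $0$ at $\alpha=1-J/(\hat\tau G)$ to $J$ as $\alpha\to1$. Each shell with $0<w<J$ therefore has a unique critical value $\alpha_c$, defined by $w_{\max}(\alpha_c)=w$. Within the range allowed by (H), it bounces for $\alpha>\alpha_c$ and keeps falling for $\alpha<\alpha_c$.

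\begin{theorem}\label{t2}
Take regular analytic data independent of $\epsilon$, with $2m<r$, $U_0<0<q_0$, and $q_0$ admissible on every shell.

(a) For small $\epsilon$, an interior shell bounces if
\begin{equation}
\frac{|U_0|}{E_0}<\frac{q_0}{\mu_0+P_f}. \label{fin}
\end{equation}
If the inequality is strictly reversed, then for every $S$ and all small $\epsilon$ it keeps falling throughout $0\le t\le\epsilon S$. The right side does not depend on $\alpha$, $\kappa$ or $\tau$.

(b) Suppose that (\ref{fin}) holds on every shell, and that the fluid is self--bound with surface values (\ref{corner}), where $w_\Sigma$ and then $\delta$ are chosen small. Then for small $\epsilon$ these data, changed in the skin, give a complete sphere in which every shell bounces. The reversed speeds, including that of the surface, do not tend to zero with $\tau$.
\end{theorem}

\noindent\emph{Proof.} At $\epsilon=0$ we have $U/E=\tanh(\chi_0+{\rm artanh}\,v)$, with $\tanh\chi_0=U_0/E_0$, and $v$ increases to the value (\ref{vf}). Thus $U$ becomes positive if (\ref{fin}) holds, and stays negative if it is strictly reversed. Lemma \ref{l1} transfers both conclusions to small $\epsilon$. Equations (\ref{arc}) contain no transport coefficient, which completes (a).

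For (b), monotonicity in $s$ and compactness give a single $S$ at which $U/r>0$ on all shells. In case (B) we have $\partial_sU_1=E_*j_\Sigma/(h\vartheta)>0$ at $s=0$, so Lemma \ref{l2} applies. $\square$

\subsection{An example}
Consider a massless ideal gas with a bag constant $\mathcal B>0$,
\begin{equation}
P=nT-\mathcal B,\qquad \mu=3nT+\mathcal B .
\end{equation}
Here $c_s^2=\Gamma=1/3$ and $h/C=4/3$. The roots of (\ref{speeds}) are $v^2=1/3$ and $v^2=\alpha/(1-\alpha)$, so (H) holds for $0<\alpha<1/2$, $\alpha\ne1/4$. If radiation is added, the second root becomes $\alpha(h/C-1/3)/(1-\alpha)$, and $h/C\to1/3$ as the radiation dominates. Every $\alpha\in(0,1)$ is thus realized by a fluid satisfying our hypotheses.

Take the uniform state $\bar P=0$, $\bar\mu=4\mathcal B$. Then $j_F=0$ and $G=g=4\pi\bar\mu r/3$. The compactness $2M/R=8\pi\bar\mu r_\Sigma^2/3$ can have any value in $(0,1)$. For $J=0.9\,\hat\tau g$ no interior shell bounces if $\alpha\le0.1$, however slowly it falls. For $\alpha=0.4$ with the same $\tau$, Eq.~(\ref{wmax}) shows that infall is reversed up to $|U|\simeq0.057\,\tau g$. Any analytic velocity profile below this bound, and small enough at $r_\Sigma$, satisfies Theorem \ref{t1}(b).

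For finite flux take the truncated theory with $\alpha=1/5$, and put $y=q/h$. The characteristic equation of (\ref{num})--(\ref{heat}) for a signal speed $\lambda$ is
\begin{equation}
(3\lambda^2-1)(4\lambda^2-1)-4y\lambda(7\lambda^2-2)=0 .
\end{equation}
The left side is positive at $\lambda=0$, negative at $\lambda^2=2/7$, and positive at $\lambda=\pm1$ when $|y|<3/10$. In this range the four speeds are real, distinct and subluminal. Equations (\ref{arc}) give
\begin{equation}
y=\frac{y_0(1+v^2/3)-v}{1+v^2-8y_0v/3},\qquad v_f=\frac{2y_0}{1+\sqrt{1-4y_0^2/3}} .
\end{equation}
For $y_0<3/10$ we have $0\le y\le y_0$ on the arc, so all these fluxes are admissible. As $y_0\to3/10$ the threshold $v_f$ tends to approximately $0.31$. Theorem \ref{t2} therefore gives complete spheres in which interior shells falling at $0.3$ times the speed of light are turned back.

\section{Discussion}
The bounce suggested in \cite{HS} occurs in the complete Einstein--Israel--Stewart system. It can involve the whole sphere, at any compactness short of a black hole. It needs neither a violation of the energy conditions nor a value of $\alpha$ close to $1$.

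Equation (\ref{U1}) shows how it comes about. A flux in excess of its Fourier value carries momentum, and hands it to the matter as it relaxes. The resulting change of velocity, of order $q/h$, is the familiar difference between the Landau and Eckart frames. The inertial term shortens the transfer from $\tau$ to $(1-\alpha)\tau$, so gravity has less time to oppose it. At fixed excess flux the total impulse is unchanged. This is why $w_{\max}$ stays below $J$ as $\alpha\to1$, and why (\ref{fin}) does not contain $\alpha$. In the regime studied here, a small effective inertia gives a faster bounce but not an arbitrarily strong one, in contrast with the expectation of \cite{HS,HDB}.

The two theorems concern different ranges of speed. Under (\ref{window}) the factor $1-\alpha$ is decisive, and the speeds are below $\tau g$. For the parameters of \cite{HDB} this is about $2.5\times10^{-4}$. Reversing the speed $0.1$ used there calls for the recoil of Theorem \ref{t2}, with $q/h\simeq0.1$, and the thermal force then far exceeds the weight.

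Our results have several limitations. The thresholds are exact as $\epsilon\to0$, and we have not estimated how small $\epsilon$ must be. The solutions are followed for times of order $\tau$, on the region (\ref{region}). Where $G>0$, Eq.~(\ref{U1}) shows that an interior shell resumes its fall once the excess flux is spent, so we make no claim about the final state. The data in the skin are specially prepared, and our construction reverses only a fraction of the interior threshold speed at the surface itself. Finally, causality has been checked only for radial signals. Whether a realistic core builds up the required excess flux, for instance at the onset of neutrino trapping, is a question for a detailed astrophysical model.

\end{document}
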